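\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\proc}[1]{\medbreak\noindent{\it #1}\hspace{1ex}\ignorespaces}
\newcommand{\ep}{\noindent{\hfill $\Box$}\medbreak}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Self-intersecting geodesics of meromorphic connections]{A Poincar\'e-Bendixson theorem for self-intersecting geodesics of meromorphic connections}
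\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We shall show that the $\omega$-limit set of any geodesic, self-intersecting or not, of any meromorphic connection on a compact Riemann surface is a pole, a closed geodesic or a cycle of saddle connections, or else contains uncountably many non-closed recurrent geodesics. In the last case we shall determine its shape when the geodesic has finitely many self-intersections or finitely many directions. We shall also show that no such description holds in general: every compact Riemann surface carries a connection whose $\omega$-limit sets realize, outside a fixed region, all compact families of chords of a rectangle with directions in a set of almost full measure.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the case left open by the known Poincar\'e-Bendixson theorems for meromorphic connections, that of geodesics crossing themselves infinitely often.

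A meromorphic connection $\nabla$ on a Riemann surface $S$ provides, on the complement $S^0$ of its poles, an atlas whose transition maps are similarities. The \emph{geodesics} of $\nabla$ are the curves which are straight in these charts (precise definitions are in Section~\ref{sec:prelim}). Abate and Tovena \cite{AT} found that the real integral curves of a homogeneous vector field in $\C^2$ project onto such geodesics in $\PP^1(\C)$, and this makes their long-time behavior relevant to the dynamics of germs tangent to the identity. The basic result on that behavior was proved in \cite{AT} for the sphere and by Abate and Bianchi \cite[Theorem~4.3]{AB} in any genus; the Cantor-like case was later added by Abate and Rakhimov \cite[Appendix~A]{AR}.

\begin{theo}[\cite{AT,AB,AR}]\label{th:old}
Let $\sigma$ be a maximal geodesic of a meromorphic connection on a compact Riemann surface $S$. Unless $\sigma$ has infinitely many self-intersections, its $\omega$-limit set is a pole, a closed geodesic, a boundary graph of saddle connections, a transversally Cantor-like set, a set with non-empty interior bounded by graphs of saddle connections, or $S$ itself.
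\end{theo}

This list has been shortened in \cite{AR} and \cite{KE} for Fuchsian connections with real periods, still for simple geodesics. Much less is available for the excluded geodesics. Novikov, Shapiro and Tahar \cite{NST} constructed examples, and Rakhimov \cite{R} treated the connections whose monodromy rotates directions by a finite group, by passing to a finite cover. We know of no result covering all geodesics of all connections.

Our first result (Theorem~\ref{th:main}) does so, with no assumption on self-intersections, monodromy or orders of the poles: \emph{the $\omega$-limit set of a maximal geodesic is a pole, a closed geodesic or a cycle of saddle connections, or it contains uncountably many non-closed recurrent geodesics.} Call a geodesic \emph{tame} if it is eventually injective or locally takes finitely many directions. For a tame geodesic in the last case we shall prove that the $\omega$-limit set is the closure of one recurrent geodesic, and that it is either a finite union of triangles or a finite union of Cantor families of segments. The geodesics described by Theorem~\ref{th:old} and by \cite{R} are all tame.

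One would like to have the same description without tameness, and thus to delete the exception from Theorem~\ref{th:old} altogether. Our second result (Theorem~\ref{th:universal}) shows that this is impossible. On every compact Riemann surface we shall construct \emph{one} connection with simple poles, a rectangle $P$, a region $G$ outside the interior of $P$, and a compact set of angles $\Theta\subset(0,\pi)$ of measure as close to $\pi$ as we wish, such that
\[
G\cup\bigcup_{\ell\in\Kk}\ell
\]
is the $\omega$-limit set of a geodesic for \emph{every} non-empty compact family $\Kk$ of segments crossing $P$ from bottom to top with angles in $\Theta$. In particular, the $\omega$-limit sets of a single connection can have uncountably many topological types and, locally, any Hausdorff dimension between $1$ and $2$, and they need not be closures of recurrent geodesics. On the sphere this connection comes from a homogeneous vector field in $\C^2$.

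Several of our tools have a history. The unfolding by directions comes from polygonal billiards \cite{ZK}. Proposition~\ref{pr:tame} is a version of Maier's theorem on surface flows \cite{M}, and chains of gaps and return bands are used in a similar way in \cite{KE}. The rich sets of Section~\ref{sec:omega} are relatives of the $\alpha\beta$-sets studied in \cite{K}. A full account of the geometry of irregular poles is given by Buff, Ch\'eritat and Tahar \cite{BCT}; we shall prove directly the little we need. Theorem~\ref{th:old} will not be used.

Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:triang} we enclose a geodesic in finitely many triangles and attach to it a compact dynamical system, which we use in Section~\ref{sec:omega} to prove the first result. In Section~\ref{sec:tori} we build a connection out of two slit tori, and in Section~\ref{sec:universal} we prescribe its $\omega$-limit sets.

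\section{Preliminary notions}\label{sec:prelim}

From now on $S$ is a compact Riemann surface, $\nabla$ is a meromorphic connection on its tangent bundle, and $S^0$ is $S$ minus the poles. In a local coordinate $z$ we write $\nabla\de_z=\eta\,dz\otimes\de_z$, with $\eta$ meromorphic. A \emph{geodesic} is a non-constant real curve in $S^0$ solving $z''+\eta(z)(z')^2=0$.

Near a point of $S^0$, a non-constant solution of $J''=\eta J'$ is an \emph{affine chart}. Two affine charts differ by a \emph{similarity} $z\mapsto az+b$, and $\sigma$ is a geodesic exactly when $J\circ\sigma$ is an affine function of time (\cite[Proposition~2.2]{AB}). A geodesic $\sigma\colon[0,\eps_0)\to S^0$ is \emph{maximal} if it cannot be prolonged forward; its \emph{$\omega$-limit set} $\omega(\sigma)\subseteq S$ is the set of limit points of $\sigma(t)$ as $t\to\eps_0$. We use the same letter for a curve and for its support.

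\proc{Definition 2.1.}
A geodesic is \emph{closed} if it comes back to one of its points with the same oriented direction. A \emph{saddle connection} is a geodesic tending to a pole at both ends, and a \emph{cycle of saddle connections} is a closed curve obtained by concatenating finitely many of them. Self-intersections are allowed in all these curves. A geodesic, maximal in both time directions, is \emph{recurrent} if each of its oriented tangent directions is a limit of its oriented tangent directions at both ends.

\proc{Definition 2.2.}
A maximal geodesic $\sigma$ \emph{has finitely many directions} if every point of $S^0$ lies in the domain of an affine chart $J$ in which $\arg(J\circ\sigma)'$ takes finitely many values. It is \emph{tame} if it has finitely many directions or is injective on some interval $[t_0,\eps_0)$; it is \emph{wild} otherwise.

\proc{Definition 2.3.}
A \emph{triangle} in $S$ is the image of a closed Euclidean triangle under an embedding which, away from the vertices, takes values in $S^0$ and is a similarity in affine charts. Vertices may be poles. \emph{Rectangles} are defined in the same way. A \emph{Cantor band} is the union of a family of segments joining two given sides of a triangle, pairwise disjoint in its interior, the family being homeomorphic to the Cantor set. One of the segments may be reduced to a vertex.

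\proc{Remark 2.1.}
Suppose that a closed oriented surface is glued from plane pieces by similarities, and that each of the finitely many points where this gives no chart has a neighbourhood made of finitely many Euclidean sectors. Let $\vartheta>0$ be the total angle at such a point, and $J$ a chart sending it to $0$. One turn adds $\log\kappa+i\vartheta=:2\pi ib$ to $\log J$, for some $\kappa>0$. Since $\Re b>0$, the function $z=J^{1/b}$ is a coordinate centered at the point, and in it $\eta=(b-1)/z$. We thus get a compact Riemann surface and a connection with at most simple poles.
\medbreak

\section{Geodesics and triangulations}\label{sec:triang}

In this section $\sigma\colon[0,\eps_0)\to S^0$ is a maximal geodesic which does not tend to a pole. We first describe how it can approach one.

\begin{lemma}\label{le:pole}
Let $p\in\omega(\sigma)$ be a pole. Then there are a neighbourhood $U$ of $p$ and finitely many triangles, having $p$ as their only pole and meeting each other only at $p$ or along common sides, whose union contains $\sigma\cap U$ in its interior.
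\end{lemma}

\proc{Proof.}
Let $z$ be a coordinate centered at $p$. As $\sigma$ accumulates $p$ without tending to it, $|z\circ\sigma|$ has local minima with arbitrarily small values.

Assume first that $p$ is a simple pole, with residue $\rho$. The function $u=\log(z\circ\sigma)$ satisfies $u''=-(1+z\eta)(u')^2$. At a local minimum $u'$ is purely imaginary, so that $0\le\Re u''=\Re(1+z\eta)|u'|^2$. Hence $\Re\rho\ge-1$. Integrating $J'$ term by term, we can then choose $z$ so that $\eta=\rho/z$ (see also \cite[Section~3]{AR}). If $\Re\rho=-1$ the circles centered at $p$ are geodesics, and $\sigma$, being tangent to one of them, could not accumulate $p$. So $\Re\rho>-1$. The chart $J=z^{\rho+1}$ now presents a neighbourhood of $p$ as a sector of angle $2\pi(1+\Re\rho)$ with its edges glued by a similarity, and we cut it into triangles.

Assume now that the pole has order $d+1\ge2$. Let $u=cz^{-d}$ be the leading term of a primitive of $\eta$. In the variable $u$ the affine charts are, up to a factor, the primitives of a function $e^{k(u)}$ with $k'(u)=1+O(|u|^{-1/d})$. On the Riemann surface of $\log u$ consider
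\[
V=\{|u|>R,\ |\arg u-\pi|<5\pi/4\}.
\]
The $d$ branches of $z(u)$ map the part of $V$ where $0\le\arg u\le2\pi$ onto sets covering a punctured neighbourhood of $p$. Fix a branch and put $J(u)=-\int_u^\infty e^k$, integrating along the half-line of direction $e^{11\pi i/8}$ if $\arg u\ge\pi$, and $e^{5\pi i/8}$ if $\arg u\le\pi$. These half-lines stay at distance at least $|u|\sin(\pi/8)$ from $0$, and $e^k$ decays exponentially on them. The two definitions agree by Cauchy's theorem, $J'=e^k$, and dominated convergence gives $Je^{-k}\to1$ as $u\to\infty$ in $\overline V$. So a branch $\zeta$ of $\log J$ satisfies
\begin{equation}\label{eq:zeta}
|\zeta/u-1|<1/10,\qquad |d\zeta/du-1|<1/10\qquad\text{on }\overline V
\end{equation}
if $R$ is large. We also require that $R>100$ and that $\sigma(0)$ is not in the image of $V$.

Let $\sigma(t_0)$ correspond to $u_0\in V$ with $0\le\arg u_0\le2\pi$, put $\zeta_0=\zeta(u_0)$, and lift $\sigma$ to $V$ through $u_0$. Since $J\circ\sigma$ is affine and does not vanish, its argument varies by less than $\pi$, and its modulus increases in at least one time direction. In that direction, as long as the lift stays in $V$, the value of $\zeta$ stays in
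\[
H=\{\Re\zeta\ge\Re\zeta_0,\ |\Im\zeta-\Im\zeta_0|\le\pi\}.
\]

We claim that $H$ meets the disk $\{|\zeta|\le2R\}$. If not, \eqref{eq:zeta} keeps $|u|$ above $3R/2$. Moreover, moving to the right from $\zeta_0$ brings $\arg\zeta$ monotonically towards $0$ or $2\pi$, and a vertical displacement from the axis of $H$ changes it by at most $\pi/(2R)$. So \eqref{eq:zeta} keeps $\arg u$ in $[-1/4,2\pi+1/4]$, and the lift never leaves $V$. Backward in time this contradicts the choice of $R$. Forward in time, maximality gives $\eps_0=\infty$; hence $\zeta\to\infty$ and $\sigma$ tends to $p$, again a contradiction.

Therefore $\Re\zeta_0\le2R$ and $|\Im\zeta_0|\le2R+\pi$. If $\sigma(t_0)$ is close enough to $p$, it follows that $\Re\zeta_0$ is very negative and that $u_0$ lies in the half-plane $\{\Re u<-R,\ |\arg u-\pi|<\pi/2\}$. By \eqref{eq:zeta}, $\zeta$ is injective on this half-plane, and its image contains a half-strip $\{\Re\zeta\le-R',\ |\Im\zeta|\le2R+4\}$. The chart $J=e^\zeta$ turns the half-strip into a sector of finite angle with vertex $p$, which we cut into triangles. The $d$ half-planes embed disjointly in $S$, and the proof is complete.
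\ep

\begin{prop}\label{pr:triang}
There is a finite simplicial complex $\Tt$ of triangles in $S$ which contains $\sigma$ in its interior and has no vertex on $\sigma$.
\end{prop}

\proc{Proof.}
Take the triangles given by Lemma~\ref{le:pole} at all poles in $\omega(\sigma)$. Away from these poles the closure of $\sigma$ is compact in $S^0$, so it is covered by the interiors of finitely many triangles contained in $S^0$. Any two of the resulting sides meet in finitely many points and segments, so the union of all these triangles can be subdivided into a simplicial complex. The star of a vertex lying on $\sigma$ is a plane polygon. Since $\sigma$ has zero area, we can triangulate this star again from a nearby point not on $\sigma$.
\ep

We identify each triangle of $\Tt$ with a fixed triangle in $\C$. Adjacent triangles are glued by similarities, whose rotation parts form a finite set $F=F^{-1}\subset S^1$. A sequence of adjacent triangles can be \emph{unfolded}, that is, laid down in $\C$ one after the other by means of these similarities.

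\proc{Definition 3.1.}
A \emph{passage} $s$ consists of a triangle $\Delta$ of $\Tt$, two distinct closed sides $a$,~$b$ of $\Delta$, points $x\in a$ and $y\in b$, and a \emph{direction} $v=v(s)\in S^1$ with $y-x\in[0,\infty)v$. We think of $s$ as the segment $[x,y]$, which may be a single point. Passages form a compact metrizable space.
\medbreak

The geodesic $\sigma$ cannot run along a side, since it would reach a vertex. After discarding an initial arc, it is thus an infinite sequence of passages $s_0,s_1,\dots$, with $v(s_{n+1})/v(s_n)\in F$. We denote by $x_n$ the entry point of $s_n$.

\proc{Definition 3.2.}
We denote by $\Omega$ the set of sequences $\xi=(\xi_k)_{k\in\Z}$ of passages such that, for some $n_j\to\infty$, we have $s_{n_j+k}\to\xi_k$ for all $k$. We say that $\xi$ is \emph{regular} if no $\xi_k$ contains a vertex.
\medbreak

The set $\Omega$ is non-empty, compact and invariant under the shift, and $\omega(\sigma)$ is the union of the segments $\xi_0$, for $\xi\in\Omega$. We write $\omega(\xi)$ for the $\omega$-limit set of $\xi$ under the shift. The segments $\xi_k$ form a curve, the \emph{path} of $\xi$. It unfolds into an oriented straight line, so it is a geodesic except where it meets a pole.

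\begin{lemma}\label{le:passages}
\begin{enumerate}
\item[(i)] There is $N$ such that among any $N$ consecutive passages of $\sigma$, or of an element of $\Omega$, one has length at least $1/N$.
\item[(ii)] $\sigma$ has finitely many directions if and only if $\{v(s_n)\}$ is finite.
\end{enumerate}
\end{lemma}

\proc{Proof.}
(i) Say that a passage turns around the vertex $a\cap b$. A segment is seen under an angle less than $\pi$ from a point not on it, so the number of consecutive $s_n$ turning around the same vertex is bounded. If $s_{n-1}$ and $s_n$ turn around different vertices, these are the endpoints of the side containing $x_n$. One of them is at least half a side away from $x_n$, and the corresponding passage has length bounded below. The statement for $\Omega$ follows by taking limits.

(ii) In a small affine chart, the directions of $\sigma$ and the corresponding $v(s_n)$ differ by finitely many rotations. This gives one implication. For the other, the midpoints of the passages of length at least $1/N$ lie in a compact subset of $S^0$, so these passages have finitely many directions. By (i), all other directions are obtained from these by at most $N$ factors in $F$.
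\ep

In particular, the path of a regular $\xi\in\Omega$ is a geodesic, maximal in both time directions, and it is closed exactly when $\xi$ is periodic.

\section{$\omega$-limit sets of arbitrary geodesics}\label{sec:omega}

We keep the assumptions and notations of Section~\ref{sec:triang}. Recurrent geodesics will be produced by the following criterion.

\proc{Definition 4.1.}
An element $\xi\in\Omega$ is \emph{good} if it is not periodic, $\xi\in\omega(\xi)$, and $\xi_k$ contains a vertex for only finitely many $k$.

\begin{lemma}\label{le:good}
If $\Omega$ has a good element, then uncountably many non-closed recurrent geodesics are paths of regular elements of $\Omega$.
\end{lemma}

\proc{Proof.}
Let $\xi$ be good and $Y=\omega(\xi)$. The forward orbit of $\xi$ visits every non-empty open subset of $Y$ infinitely often. Hence $Y$ has no isolated points, and the elements whose forward and backward orbits are both dense form a residual set. For the same reason the closed set of the $\xi'\in Y$ such that $\xi'_0$ contains a vertex has empty interior, so regular elements are residual too. The intersection of these two residual sets is uncountable, and each geodesic accounts for countably many of its elements.
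\ep

We treat separately the geodesics with finitely and with infinitely many directions.

\begin{prop}\label{pr:finite}
If $\sigma$ has finitely many directions, then $\Omega$ is a single periodic orbit or has a good element.
\end{prop}

\proc{Proof.}
The data $(\Delta,a,b,v)$ of a passage occurring in $\Omega$ are those of some $s_n$. In particular $v$ is transversal to $a$ and $b$, so only finitely many such passages contain a vertex. If no element of $\Omega$ repeats a passage, every point of a minimal subset of $\Omega$ is therefore good.

Otherwise there are $\xi\in\Omega$ and $m\ge1$ with $\xi_m=\xi_0$. Let $x^*\in a$ be the entry point of $\xi_0$. Let $I\subset a$ be the set of points from which the geodesic of direction $v(\xi_0)$ crosses, avoiding the vertices, the same sides as $\xi_0,\dots,\xi_{m-1}$. It is an open interval. If $n_j$ is a sequence defining $\xi$, then $x_{n_j}\in I$ for large $j$ and $x_{n_j}\to x^*$. Since $v(\xi_m)=v(\xi_0)$, the similarity obtained by unfolding has positive derivative, so the return map $I\to a$ is
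\[
g(x)=x^*+\kappa(x-x^*),\qquad\kappa>0.
\]

If $\kappa\le1$ then $g(I)\subseteq I$. So $x_{n_j+lm}=g^l(x_{n_j})$ for all $l\ge0$; this sequence converges, and $\Omega$ is a periodic orbit.

If $\kappa>1$ then $g^{-1}(I)\subseteq I$. By backward uniqueness of geodesics, $x_{n_j-lm}=g^{-l}(x_{n_j})$ whenever $lm\le n_j$. We may assume that all $n_j$ have the same remainder $r$ modulo $m$. Then $x_r\in I$ and $|x_r-x^*|\le|x_{n_j}-x^*|\to0$. Thus $x_r=x^*$ and $\sigma$ is closed.
\ep

With infinitely many directions there is no return map on an interval. We shall instead look at the set of limit directions.

\proc{Definition 4.2.}
A \emph{chain} is an infinite sequence of distinct points $v_0,v_1,\ldots$ of $S^1$ with $v_{j+1}/v_j\in F$. A compact subset of $S^1$ is \emph{rich} if it contains a chain.

\begin{lemma}\label{le:rich}
\begin{enumerate}
\item[(i)] The intersection of a totally ordered family of rich sets is rich.
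\item[(ii)] Rich sets are uncountable.
\item[(iii)] If a sequence $(v_n)$ with $v_{n+1}/v_n\in F$ takes infinitely many values, then the set of its limit points is rich.
\end{enumerate}
\end{lemma}

\proc{Proof.}
Whether the $v_j$ are distinct depends only on the ratios, which lie in a finite set. So the chains form a compact subset of $(S^1)^{\mathbb N}$, and (i) follows.

By (i) and Zorn's lemma a rich set contains a minimal rich set $E$. A limit of shifts of a chain in $E$ is a chain made of accumulation points of $E$. By minimality $E$ is perfect, which gives (ii).

Finally, $\{v_n: n\ge m\}$ is the vertex set of an infinite, connected, locally finite graph, so it contains a chain by K\"onig's lemma. Applying (i) to the closures of these sets we get (iii).
\ep

\begin{prop}\label{pr:infinite}
If $\sigma$ has infinitely many directions, then $\Omega$ has a good element.
\end{prop}

\proc{Proof.}
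Let $\xi\in\Omega$ be regular and of period $m$. We claim that the similarity carrying its $0$-th unfolded triangle to the $m$-th is a translation. It has positive derivative $\kappa$ and moves the unfolded path forward along itself. If $\kappa\ne1$, we may assume that it is $z\mapsto\kappa z$ and that the path is the positive real axis. By periodicity, there is a thin sector around this axis which is completely crossed by every side crossed by the path. Let $s_{n_j}\to\xi_0$. For large $j$, the half-line tangent to $s_{n_j}$, issuing from $x_{n_j}$ and pointing away from $0$, stays in the sector. So either all passages of $\sigma$ after $s_{n_j}$ (if $\kappa>1$), or all those before it (if $\kappa<1$), follow the periodic sequence of sides of $\xi$, and they have at most $m$ directions. As $n_j\to\infty$, in both cases $\sigma$ has finitely many directions. This proves the claim.

For each finite sequence of adjacent triangles, unfolded starting from the first one, consider the directions of the segments joining two distinct vertices. Call \emph{exceptional} their products with elements of the group generated by $F$. There are countably many exceptional directions.

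Suppose that $\xi\in\Omega$ and $v(\xi_0)$ is not exceptional; then no $v(\xi_k)$ is. In the unfolding, all passages of $\xi$ containing a vertex contain it at the same point of the line. They are thus consecutive and, except possibly the first and the last, have length zero. By Lemma~\ref{le:passages}.(i) there are finitely many of them. Furthermore $\xi$ is not periodic: otherwise it would be regular, and by the claim parallel to the segment joining a vertex to its translate. So it suffices to find $\xi\in\Omega$ with $\xi\in\omega(\xi)$ and $v(\xi_0)$ not exceptional.

For a closed invariant set $Y\subseteq\Omega$ put $v(Y)=\{v(\xi_0):\xi\in Y\}$. The set $v(\Omega)$ is rich by Lemma~\ref{le:rich}.(iii), and by compactness $v$ commutes with totally ordered intersections. Hence there is a closed invariant set $Y$ which is minimal among those with $v(Y)$ rich. As $v(Y)$ is uncountable, we can pick $\xi\in Y$ with $v(\xi_0)$ not exceptional.

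If $\{v(\xi_k):k\ge0\}$ is infinite, then $v(\omega(\xi))$ is rich, so $\omega(\xi)=Y\ni\xi$. If it is finite, then $v(\omega(\xi))$ contains no exceptional direction, and any point of a minimal subset of $\omega(\xi)$ will do.
\ep

For a tame geodesic, one recurrent geodesic fills the whole $\omega$-limit set.

\begin{prop}\label{pr:tame}
Assume that $\sigma$ is tame, and let $\tau$ be a non-closed recurrent geodesic which is the path of a regular element of $\Omega$. Then $\omega(\sigma)=\overline\tau$, and this set is a finite union of triangles or a finite union of Cantor bands.
\end{prop}

\proc{Proof.}
We first get rid of the self-intersections. If $\sigma$ is eventually injective we discard an initial arc. Otherwise, take one copy of $\Delta$ for each of the finitely many pairs $(\Delta,v)$ occurring along $\sigma$. Glue two copies along a side when the gluing in $\Tt$ carries one direction to the other. Both $\sigma$ and $\tau$ lift to this new finite complex, and the lift of $\sigma$ accumulates that of $\tau$. The lift of $\sigma$ is injective, since otherwise $\sigma$, and then $\tau$, would be closed. The conclusions pass to the projection, so we shall work in a finite complex in which $\sigma$ is injective.

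Transversal intersections are stable, and every arc of $\tau$ is a limit of arbitrarily late arcs of $\sigma$. So $\tau$ crosses neither itself nor $\sigma$. Clearly $\overline\tau\subseteq\omega(\sigma)$, with equality if $\sigma\subseteq\tau$. To prove equality in general we may thus assume $\sigma\cap\tau=\emptyset$.

Call \emph{gap} a component of $e\setminus\tau$, where $e$ is a closed side. Call \emph{cell} a maximal set of points of $\Delta\setminus\tau$ no two of which are separated by a segment of $\tau\cap\Delta$. Cells are convex, so a cell meets each side in at most one gap. At most one cell of $\Delta$ meets all three sides, because one of the two pieces into which a segment of $\tau$ cuts $\Delta$ misses a side. Consider the graph whose nodes are the cells and whose edges are the gaps between them. It has finitely many nodes of degree $3$, all others have degree at most $2$, and $\sigma$ describes in it a walk without backtracking.

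Such a walk uses finitely many edges or is eventually injective. Indeed, if it visits nodes of degree $3$ infinitely often, it ends up in the finitely many finite paths of nodes of degree $2$ joining them; otherwise it ends up in a cycle or a ray. Now $\tau$ meets the sides in infinitely many points, all of them limits of points $x_n$, while the closure of a gap contains at most two points of $\tau$. So the walk uses infinitely many edges, and the gaps $\Gamma_n\ni x_n$ are eventually distinct. Their lengths then tend to $0$, and eventually they contain no vertex.

For such $n$, let $s_n$ turn around the vertex $q$. There are points of $\tau$ between $q$ and $x_n$. Every segment of $\tau$ in this triangle having an endpoint between $q$ and $x_n$, or between $q$ and $x_{n+1}$, separates $q$ from $s_n$. These segments are nested, and their limit position farthest from $q$ joins an endpoint of $\Gamma_n$ to an endpoint of $\Gamma_{n+1}$. Hence $s_n$ is uniformly close to $\overline\tau$ for large $n$, and $\omega(\sigma)=\overline\tau$.

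We come to the shape of $\overline\tau$. Suppose first that $\tau\cap e$ is nowhere dense in $e$ for every side $e$. Given two sides of a triangle, meeting at $q$, take the closure of the family of segments $[x,y]$ of $\tau$ joining them. This compact family embeds in $\R$ by $|x-q|+|y-q|$. It has no isolated points, by recurrence, and it contains no interval, because $x$ or $y$ would sweep one. So it is empty or defines a Cantor band, and $\overline\tau$ is the union of these bands.

Suppose instead that $\tau$ is dense in a closed interval $I$, which we take in the interior of a side and with endpoints not on $\tau$. The visits to $I$ cut $\tau$ into compact arcs. Remove the vertices and cut along $I$: we get disjoint simple arcs with endpoints on the boundary of a surface of finite type, and such arcs fall into finitely many homotopy classes. An arc never leaves a triangle through the side by which it entered, so its class determines the sequence of sides it crosses. Hence finitely many sequences occur.

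Fix one, unfold it, and consider all pieces of $\tau$ which follow it, in either time direction, from $I$ to $I$. By recurrence there are at least two. Any two of them bound a quadrilateral without vertices of the complex, and a branch of $\tau$ entering it through $I$ must follow the same sequence. So the starting points of these pieces are dense in a closed interval. From each point of this interval issues a limit of such pieces, and only one, since $\tau$ does not cross itself. The limits thus depend continuously on the starting point, and in each triangle they sweep a convex polygon with non-empty interior. The set $\overline\tau$ is the union of these finitely many polygons.
\ep

Putting everything together we obtain our first main result.

\begin{theo}\label{th:main}
Let $\nabla$ be a meromorphic connection on a compact Riemann surface $S$, and let $\sigma\colon[0,\eps_0)\to S^0$ be any maximal geodesic. Then either
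\begin{enumerate}
\item $\sigma$ tends to a pole; or
\item $\omega(\sigma)$ is a closed geodesic; or
\item $\omega(\sigma)$ is a cycle of saddle connections; or
\item $\omega(\sigma)$ contains uncountably many non-closed recurrent geodesics.
\end{enumerate}
A geodesic with infinitely many directions, in particular a wild one, is always in case~$(4)$. If $\sigma$ is tame and in case~$(4)$, then $\omega(\sigma)$ is the closure of a recurrent geodesic, and it is a finite union of triangles or a finite union of Cantor bands.
\end{theo}

\proc{Proof.}
A geodesic tending to a pole has finitely many directions, so assume that (1) does not hold. If $\Omega$ is a periodic orbit, then $\omega(\sigma)$ is its path, a closed curve which is geodesic away from the poles. We are then in case (2) or (3), and not in case (4). By Propositions~\ref{pr:finite} and~\ref{pr:infinite}, in all other cases, and always when there are infinitely many directions, $\Omega$ has a good element. Lemma~\ref{le:good} then gives (4), and Proposition~\ref{pr:tame} gives the last assertion.
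\ep

\section{Geodesics on slit tori}\label{sec:tori}

On a torus $\C/\Lambda$ with affine charts $z=e^\zeta$, geodesics approach horizontal lines exponentially fast (see \cite[Section~7]{AB}). If we cut a horizontal slit, a geodesic can wander for an arbitrarily long time and then hit the slit at a tiny angle. We shall let it pass there into a second torus, where it performs a similar motion backwards. If the two tori are arithmetically independent, the way it comes out will be almost unrelated to the way it went in.

Fix $0<\delta<\pi/8$, and put $w=\pi-\delta/2$ and $M=2/\sin\delta$. Choose $b_1\in\sqrt[3]2+\Q$ and $b_2\in\sqrt[3]4+\Q$ in the interval $(0,\delta/(2\pi))$. Taking norms in $\Q(\sqrt[3]2)$ we find $c>0$ such that
\begin{equation}\label{eq:dioph}
|k_1b_1+k_2b_2+l|\ge c\,(|k_1|+|k_2|)^{-2}
\end{equation}
for all integers $k_1$, $k_2$, $l$ with $(k_1,k_2)\ne(0,0)$. For $j=1,2$ set $\beta_j=wb_j$ and $\alpha_j=w-\beta_j>\pi-\delta$. Finally, let $\lambda>8M$ be a large number. We omit the index $j$ when dealing with one torus only.

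\proc{The slit tori.}
Let $\Lambda$ be generated by $iw$ and $\log\lambda+i\beta$. Cut $\C/\Lambda$ along the image of the real segment $1\le z\le\lambda^2/2$, and call $X$ the resulting compact surface with boundary. It is made of the three plane pieces
\begin{align*}
A&=\{1\le|z|\le\lambda/2,\ 0\le\arg z\le\alpha\},\\
B&=\{1\le|z|\le\lambda/2,\ -\beta\le\arg z\le0\},\\
C&=\{1/2\le|z|\le1,\ -\beta\le\arg z\le\alpha\}.
\end{align*}
The inner arcs $A^-$, $B^-$ of $A$ and $B$ are glued to the outer arc of $C$ by the identity. Their outer arcs $A^+$, $B^+$ are glued to the inner arc of $C$ by $z\mapsto\lambda^{-1}e^{-i\beta}z$ and $z\mapsto\lambda^{-1}e^{i\alpha}z$ respectively. All straight sides are free. We call \emph{entrance} the segment $[M,2M]\subset\de A$, and \emph{exit} the segment $[2,4M-2]\subset\de B$.

\proc{Removing the genus.}
We now let $B$ cross $A$. Since $\alpha+\beta<\pi$, there is a rigid motion $g$ taking the infinite sector of $B$ to a sector with directions in $(\alpha,\pi)$ and with vertex in the lower half-plane, so far to the right that both its edges cross the positive real axis. It meets the infinite sector of $A$ in a compact quadrilateral containing neither vertex. Dilating the picture, we can assume that this quadrilateral is at distance more than $4M$ from both vertices. For large $\lambda$ it lies within distance less than $\lambda/2$ from both, and $A\cup g(B)$ is a disk shaped as a cross.

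Let $Y$ be obtained by gluing $C$ to this cross along the four arcs, as above. There is a natural map from $X$ onto $Y$, which sends geodesics to geodesics. The arcs occur in the order $A^-,B^-,A^+,B^+$ counterclockwise on the boundary of the cross, and clockwise on the boundary of $C$. Hence $Y$ has genus zero. The entrance and the exit both lie on the boundary component of $Y$ situated between $A^-$ and $B^-$.

\proc{The connection.}
Glue the exits of $Y_1$ and $Y_2$ by $z\mapsto4M-z$. We get a surface $G$ of genus zero having both entrances on the same boundary component. Let
\[
P=\{M\le\Re z\le2M,\ -1\le\Im z\le0\}.
\]
Glue the top of $P$ to the entrance of $Y_1$ by the identity, and the bottom to the entrance of $Y_2$ by $z\mapsto3M-i-z$. We have attached a band, compatibly with the orientation, to a single boundary component; so $G\cup P$ still has genus zero. Its boundary components are closed polygonal curves. Close each of them with a fan of triangles around a new vertex, glued by similarities. By Remark~2.1 we obtain a connection with simple poles on $\PP^1(\C)$.

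\proc{Definition 5.1.}
A \emph{chord} of a rectangle is a segment going from its bottom side to its top side and avoiding the corners. Its \emph{angle} $\theta\in(0,\pi)$ is the argument of its direction. We denote by $\Cc$ the space of chords of $P$ with $\delta<\theta<\pi-\delta$.
\medbreak

All these angles occur, because $\cot\delta<M$. A chord $\ell\in\Cc$ continues forward into $X_1$ and backward into $X_2$. In both cases the continuation starts from a point $x\in(M,2M)$ with direction $e^{i\theta}$, along a line at distance $x\sin\theta$ from the origin. We call this distance $h_1(\ell)$ and $h_2(\ell)$ respectively. Thus $2<h_j<2M$, and both $(\theta,h_1)$ and $(\theta,h_2)$ are global coordinates on $\Cc$.

For $k\ge1$ let $c^j_k\in(0,w)$ be the remainder of $k\beta_j$ modulo $w$, and put
\[
I^j_k=[c^j_k,\,c^j_k+4M\lambda^{-k}],\qquad E_j=\bigcup_{k\ge1}I^j_k.
\]
We take $\lambda$ so large that $|E_1\cup E_2|<\delta$, where $|\cdot|$ is Lebesgue measure.

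\begin{lemma}\label{le:return}
Let $\ell,\ell'\in\Cc$, $n\ge1$ and $0<\eps<\pi/2$ satisfy
\begin{equation}\label{eq:return}
\theta(\ell)=c^1_n+\eps,\qquad\theta(\ell')=c^2_n+\eps,\qquad h_1(\ell)+h_2(\ell')=4M\lambda^n\sin\eps.
\end{equation}
Assume that $\theta(\ell)\notin I^1_k$ and $\theta(\ell')\notin I^2_k$ for $1\le k<n$. Then the geodesic leaving $P$ along $\ell$ stays in $G$ until it crosses $P$ again, along $\ell'$.
\end{lemma}

\proc{Proof.}
Write $\theta=\theta(\ell)$ and $h=h_1(\ell)$. Until it hits the slit, the continuation of $\ell$ in $X_1$ is the projection of a half-line contained in $\{|z|>2,\ 0<\arg z<\alpha\}$. The only lifts of the slit which can meet this region are the segments
\[
\Sigma_k=\{re^{ic_k}:\lambda^k\le r\le\lambda^{k+2}/2\},\qquad k\ge1.
\]
Indeed, the lifts with $k=0$ and $k=-1$ have arguments $0$ and $\alpha$ modulo $w$, and those with $k\le-2$ lie in $\{|z|\le1/2\}$.

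A point $re^{i\phi}$ of the half-line with $r>2M$ satisfies $\theta-\phi=\arcsin(h/r)<4M/r$. So the half-line can meet $\Sigma_k$ only if $\theta\in I_k$, and thus it misses $\Sigma_1,\dots,\Sigma_{n-1}$. It reaches the argument $c_n$, from below, at $r=h/\sin\eps=y\lambda^n$, where
\[
y=\frac{4Mh_1(\ell)}{h_1(\ell)+h_2(\ell')}\in(2,4M-2).
\]
Up to this point $|z|<\lambda^{n+1}$, so no $\Sigma_k$ with $k>n$ has been met. Dividing by $\lambda^ne^{ic_n}$, we see that the geodesic first reaches $\de X_1$ at the point $y$ of the exit, with direction $e^{i\eps}$.

In the same way the backward continuation of $\ell'$ reaches the exit of $X_2$ at $4M-y$, with direction $e^{i\eps}$. The gluing $z\mapsto4M-z$ identifies the two points and makes the two directions opposite, so the two arcs form one geodesic.
\ep

The next lemma provides integers $n$ connecting two given sets of angles.

\begin{lemma}\label{le:arith}
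Let $L_1,L_2\subset(0,w)$ be open intervals with $|L_1\setminus E_1|>0$ and $|L_2\setminus(E_1\cup E_2)|>0$. Then for infinitely many $n$ we have:
\begin{enumerate}
\item[(i)] $I^j_n\subset L_j$ and $I^j_n\cap I^j_k=\emptyset$, for $j=1,2$ and $1\le k<n$;
\item[(ii)] $I^2_n\cap I^1_k=\emptyset$ for $1\le k\le2n$.
\end{enumerate}
\end{lemma}

\proc{Proof.}
Given $k_0$, put
\[
L_1'=L_1\setminus\bigcup_{k\le k_0}I^1_k,\qquad L_2'=L_2\setminus\bigcup_{k\le k_0}(I^1_k\cup I^2_k).
\]
These are finite unions of open intervals. By Weyl's theorem $(c^1_n,c^2_n)$ is equidistributed in $[0,w]^2$. Hence the $n$ such that $I^1_n\subset L_1'$ and $I^2_n\subset L_2'$ have density $|L_1'||L_2'|/w^2$, which has a positive lower bound independent of $k_0$. These $n$ satisfy all the conditions with $k\le k_0$.

Now fix $k$, $j$ and $j'$, and consider the $n\ge k/2$ such that $(j,n)\ne(j',k)$ and $I^j_n\cap I^{j'}_k\ne\emptyset$. They satisfy $|c^j_n-c^{j'}_k|\le4M\lambda^{-k/2}$. Since $n+k\le3n$, \eqref{eq:dioph} gives $n\ge c'\lambda^{k/4}$, with $c'>0$ independent of $k$. By \eqref{eq:dioph} again, after decreasing $c'$, two such integers differ by at least $c'\lambda^{k/4}$. So for every $T$ at most $T\lambda^{-k/4}/c'$ of them lie in $[1,T]$. Summing over $j$, $j'$ and $k>k_0$, the integers violating a condition with $k>k_0$ have upper density $O(\lambda^{-k_0/4})$. It remains to take $k_0$ large.
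\ep

\section{Prescribing the $\omega$-limit set}\label{sec:universal}

We are ready for our second main result.

\begin{theo}\label{th:universal}
Let $S$ be a compact Riemann surface and let $\mu<\pi$. Then there exist a meromorphic connection on $S$ with simple poles, a rectangle $P\subset S$, a compact polygonal region $G\subset S$ meeting $P$ exactly in its top and bottom sides, and a compact set $\Theta\subset(0,\pi)$ of angles of chords of $P$, with $|\Theta|>\mu$, such that the following holds. For every non-empty compact family $\Kk$ of chords of $P$ with angles in $\Theta$ there is a maximal geodesic $\sigma$ with
\[
\omega(\sigma)=G\cup\bigcup_{\ell\in\Kk}\ell.
\]
\end{theo}

\proc{Proof.}
We begin with $S=\PP^1(\C)$ and the connection of Section~\ref{sec:tori}, with $\pi-5\delta>\mu$. Let $\Theta$ be the support of the restriction of Lebesgue measure to $[2\delta,\pi-2\delta]\setminus(E_1\cup E_2)$. Then $|\Theta|>\mu$.

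Given $\Kk$, choose a sequence $(\ell^*_m)$ in $\Kk$ having all elements of $\Kk$ as limit points, and open neighbourhoods $O_m\subset\Cc$ of $\ell^*_m$ with diameters tending to $0$. Call an open set $U\subset\Cc$ \emph{admissible} if $|\theta(U)\setminus E_1|>0$. We shall construct admissible sets $U_m$ with compact closure in $O_m$, integers $n_m\ge m$, and continuous maps
\[
\phi_m\colon\overline{U_{m+1}}\to U_m
\]
such that Lemma~\ref{le:return} applies, with $n=n_m$, to every $\ell'\in\overline{U_{m+1}}$ and $\ell=\phi_m(\ell')$.

Any small neighbourhood of $\ell^*_1$ can serve as $U_1$. Assume that $U_m$ has been chosen. It is a countable union of boxes in the coordinates $(\theta,h_1)$, so it contains a box
\[
\{\theta\in L_1,\ |h_1-a_1|<3r\}\quad\text{with}\quad|L_1\setminus E_1|>0.
\]
Since $\theta(\ell^*_{m+1})\in\Theta$, after decreasing $r$ we find in $O_{m+1}$ a box
\[
\{\theta\in L_2,\ |h_2-a_2|<3r\}\quad\text{with}\quad|L_2\setminus(E_1\cup E_2)|>0.
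\]
Take a large $n=n_m$ as in Lemma~\ref{le:arith}, and put
\[
W=\{\eps\in(0,\pi/2):|4M\lambda^n\sin\eps-a_1-a_2|<r\}.
\]
Since $a_j\pm3r\in[2,2M]$, the set $W$ is an interval with closure in $(0,4M\lambda^{-n})$, and $|W|\ge r\lambda^{-n}/(2M)$. Define
\[
U_{m+1}=\{\theta\in c^2_n+W,\ |h_2-a_2|<r\}.
\]
For $\ell'\in\overline{U_{m+1}}$, the equations \eqref{eq:return} give values $\theta(\ell)\in I^1_n\subset L_1$ and $h_1(\ell)\in[a_1-2r,a_1+2r]$. They thus define a chord $\ell=\phi_m(\ell')\in U_m$, depending continuously on $\ell'$. The remaining assumptions of Lemma~\ref{le:return} follow from Lemma~\ref{le:arith}.(i). Finally, Lemma~\ref{le:arith}.(ii) yields
\[
|\theta(U_{m+1})\setminus E_1|\ge\frac{r}{2M}\lambda^{-n}-\sum_{k>2n}4M\lambda^{-k}>0
\]
for large $n$. So $U_{m+1}$ is admissible, and the induction is complete.

The non-empty compact sets $\phi_1\circ\dots\circ\phi_m(\overline{U_{m+1}})$ decrease. Let $\ell_1$ belong to all of them, and let $\sigma$ be the maximal geodesic starting along $\ell_1$. By Lemma~\ref{le:return}, $\sigma$ crosses $P$ successively along chords $\ell_m\in O_m$, and is otherwise contained in $G$. The set of limit points of $(\ell_m)$ is exactly $\Kk$. Hence
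\[
\bigcup_{\ell\in\Kk}\ell\subseteq\omega(\sigma)\subseteq G\cup\bigcup_{\ell\in\Kk}\ell.
\]

To see that $G\subseteq\omega(\sigma)$, consider the part of the $m$-th excursion in $X_j$ where, in the notation of the proof of Lemma~\ref{le:return}, $\lambda^{n_m/2}\le|z|\le\lambda^{n_m}$. In the coordinate $\zeta=\log z$ it is within $4M\lambda^{-n_m/2}$ of a horizontal segment of length $(n_m/2)\log\lambda$. The horizontal flow on $\C/\Lambda_j$ is minimal, because $b_j$ is irrational, so these segments become dense as $m\to\infty$. Thus the excursions accumulate every point of $X_j$, and the theorem is proved for the sphere.

For a general $S$, take a non-constant meromorphic function $f$ and an open set $U\subset S$ on which it is injective. The compact set $G\cup P$ is not the whole sphere, so after composing $f$ with a M\"obius transformation we have $G\cup P\subset f(U)$. The pull-back connection is locally given by $(\eta\circ f)f'+f''/f'$, so it has simple poles, and $(f|_U)^{-1}$ carries $G$, $P$ and the geodesics just constructed to $S$.
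\ep

In particular, both conclusions obtained in Theorem~\ref{th:main} for tame geodesics fail for wild ones.

\begin{cor}\label{co:wild}
Every compact Riemann surface carries a meromorphic connection with simple poles and a compact region $G$ such that:
\begin{enumerate}
\item[(i)] for each non-empty compact set $E\subset[0,1]$ there is a maximal geodesic $\sigma$ such that $\omega(\sigma)\setminus G$ is, in an affine chart, the image of $E\times(0,1)$ under a real affine isomorphism;
\item[(ii)] the Hausdorff dimension of $\omega(\sigma)\setminus G$ takes every value in $[1,2]$;
\item[(iii)] there are uncountably many pairwise non-homeomorphic $\omega$-limit sets;
\item[(iv)] some $\omega$-limit sets in case $(4)$ of Theorem~\ref{th:main} are not the closure of a recurrent geodesic.
\end{enumerate}
\end{cor}

\proc{Proof.}
For (i) use parallel chords in Theorem~\ref{th:universal}; then (ii) follows by varying the dimension of $E$. If $E$ is countable, $G$ is the closure of the set of points where $\omega(\sigma)$ is locally homeomorphic to the plane, and $E$ is the space of components of $\omega(\sigma)\setminus G$. Countable compact subsets of $[0,1]$ have uncountably many Cantor-Bendixson ranks, and we get (iii). Finally, let $E$ be a point, so that $\omega(\sigma)=G\cup\ell$. A geodesic dense in this set contains $\ell$ and no other chord. If it were recurrent it would be closed, and hence not dense.
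\ep

\proc{Remark 6.1.}
The set $\Theta$ in Theorem~\ref{th:universal} cannot contain an interval, whatever the connection. Indeed, let the angle of $\ell$ be interior to $\Theta$. A geodesic with $\omega$-limit set $G\cup\ell$ contains infinitely many chords tending to $\ell$, hence two distinct ones, $\ell'$ and $\ell''$, with angles in $\Theta$. A geodesic with $\omega$-limit set $G\cup\ell'$ would then accumulate $\ell''$ too, by continuous dependence on initial conditions. So ``almost full measure'' cannot be replaced by ``all directions''.

\proc{Remark 6.2.}
On the sphere these geodesics come from a homogeneous vector field. Choose a coordinate $\zeta$ in which the poles $\zeta_1,\dots,\zeta_{\nu+2}$ are finite. The residues have real part larger than $-1$ (Remark~2.1) and sum $-2$, so $\nu\ge1$. Put $p=\prod_j(\zeta-\zeta_j)$ and $q=-(p\eta+p')/\nu$. Then $q$ and $\tilde q=p+\zeta q$ are polynomials of degree at most $\nu+1$, and
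\[
Q=x^{\nu+1}q(y/x)\,\de_x+x^{\nu+1}\tilde q(y/x)\,\de_y
\]
is a homogeneous polynomial vector field in $\C^2$. Along its real integral curves, $\zeta=y/x$ satisfies $\zeta'=x^\nu p(\zeta)$, and hence $\zeta''=-\eta(\zeta)(\zeta')^2$. So all the sets in Theorem~\ref{th:universal} are sets of limit directions of integral curves of the single field $Q$.

\proc{Remark 6.3.}
The dilation factor $\lambda>1$ is essential in Section~\ref{sec:tori}, so our connection does not have real periods. Theorem~\ref{th:main} applies to connections with real periods as well, but we do not know whether one of them can satisfy the conclusion of Theorem~\ref{th:universal}.
\medbreak

\end{document}
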